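\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Cas}{Cas}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Homogeneous submanifolds of least index]{Homogeneous minimal
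submanifolds of least index in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed minimal submanifold of the unit sphere in $\RE^N$ which is not
totally geodesic has Morse index at least~$N$. By a theorem of Carlotto, Li
and Wang, this bound is attained by the links of any minimal variety with only
isolated conical singularities, provided that the ambient metric is generic.
We determine all the connected homogeneous submanifolds attaining the bound,
in every dimension and codimension. They are the Veronese embeddings of the
real, complex, quaternionic and octonionic projective planes.
\end{abstract}

\maketitle

\section*{Introduction}

A closed minimal submanifold $M$ of the unit sphere $S^{N-1}$ is never stable.
Simons~\cite{simons} observed that the normal components of the constant
vector fields on $\RE^N$ are eigensections of its Jacobi operator, with a
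negative eigenvalue. Unless $M$ is a great sphere, these sections form a space
of dimension~$N$. They correspond to the translations of the cone over~$M$,
and any further negative eigenvalue obstructs the survival of a singularity
modelled on that cone when the ambient metric is perturbed. Carlotto, Li and
Wang~\cite{CLW1} made this precise. For a generic metric on a closed
$N$-manifold, if a minimal variety has only isolated conical singularities then
all the links have index exactly~$N$ (see \S\ref{synopsis} for the statement).

One is therefore led to ask which minimal submanifolds have index~$N$.
Hypersurfaces never do. The Veronese surface $\RE P^2\subset S^4$ has index
five, and it was recently shown in~\cite{CLW2} that this characterizes it among
the embedded minimal surfaces in~$S^4$. The persistence of the corresponding
singularity is established in~\cite{CLW3}. The expectation
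in~\cite{CLW1} that the Veronese planes of higher dimension also have index $N$
is taken up by Rauchenberger and Semmelmann~\cite{RS}, who compute these
indices. On the side of rigidity there are the theorems of
Urbano~\cite{urbano} for surfaces in~$S^3$, of Kusner and Wang~\cite{KW} for
tori, and of Bernstein and Ketover~\cite{BK} for oriented submanifolds of
codimension two. Each of these restricts the dimension or the codimension.
In this paper we answer the question for homogeneous submanifolds, with no such
restriction: the four Veronese planes are the only examples.

The question is also related to the generic regularity of area-minimizing
cycles. Liu~\cite{liu} showed that their singularities cannot always be
perturbed away. His examples are built from two homogeneous cones, namely a
pair of transverse planes and the cone over the Veronese $\CX P^2$. He
conjectured that generic regularity holds in the dimensions and codimensions
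which these examples do not reach. Orbits of compact groups are the main source
of explicit area-minimizing cones, and so are the first place to look for a
counterexample with isolated singularities. Our result shows that none of them
has the required index. We do not attempt to classify the inhomogeneous
submanifolds of index~$N$.

The proof tests the second variation on linear vector fields. Averaging over a
family of test fields is a method of Lawson and Simons~\cite{LS}, and
Ohnita~\cite{ohnita} used it to classify the stable minimal submanifolds of
real projective space. In our situation the plain average is zero, which gives
only qualitative information. The new step is to weight the average by a
Casimir operator. This bounds the codimension of an orbit in terms of its
dimension and leaves a short list of representations. After reviewing the
background in~\S\ref{synopsis} and treating the plain average
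in~\S\ref{moments}, we state the main result in~\S\ref{main} and divide its
proof into steps. The weighted average is computed in~\S\ref{casimir}, the list
is drawn up in~\S\ref{small}, and its entries are examined in
\S\S\ref{polar}--\ref{last}.

\section{The Jacobi operator and conical singularities}
\label{synopsis}

This section fixes the notation and collects some known facts. Details may be
found in \cite{simons,CLW1,BCO}.

Let $M\subset S^{N-1}$ be a closed connected minimal submanifold of dimension
$m\ge 1$, with position vector~$x$ and second fundamental form~$\II$. All
integrals are taken over $M$ with the volume normalized to~1. Normal vectors
are understood to be tangent to the sphere. For $a\in\RE^N$ we write $a^\top$
and $Pa$ for the tangential and normal components, so that $P$ is a function on
$M$ with values in the symmetric matrices. The Laplacian is taken to be
non-negative. Then $\Delta x=mx$, and in particular $\int x=0$.

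The second variation of volume along a normal field $\xi$, with shape
operator~$A_\xi$, is
\begin{equation}\label{Q}
Q(\xi)=\int |\nabla^\perp\xi|^2-|A_\xi|^2-m|\xi|^2
      =\int |d\xi|^2-2|A_\xi|^2-m|\xi|^2 .
\end{equation}
The Jacobi operator $L$ is defined by $Q(\xi)=\int\la L\xi,\xi\ra$, and $\ind M$
is the number of its negative eigenvalues. For a constant vector $a$ one has
\begin{equation}\label{simons}
\nabla^\perp_u(Pa)=-\II(u,a^\top),\qquad L(Pa)=-m\,Pa .
\end{equation}
Put $E=\{Pa:a\in\RE^N\}$. If $Pa\equiv 0$ for some $a\ne 0$ then the function
$\la a,x\ra$ satisfies Obata's equation, and the Gauss equation forces $\II=0$.
Thus $\ind M\ge\dim E=N$ whenever $M$ is not totally geodesic. A great sphere
has index equal to its codimension.

We call $M$ {\em full} if it spans $\RE^N$. Suppose that $M$ spans
$\RE^{N'}\subset\RE^N$. On the constant normal directions $L$ acts as $\Delta-m$,
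so
\begin{equation}\label{full}
\ind_{S^{N-1}}M=\ind_{S^{N'-1}}M+(N-N')\,
\#\{\text{eigenvalues of $\Delta$ less than $m$}\}.
\end{equation}

A singular point of a stationary integral varifold is {\em strongly isolated}
if some tangent cone at this point has multiplicity one and a smooth link.

\begin{thrm}[{\cite[Theorem 1.1]{CLW1}}]\label{generic}
For a Baire-generic smooth metric on a closed $N$-manifold the following holds.
If all the singular points of a stationary integral $n$-varifold, $2\le n<N$,
are strongly isolated, then the link at each of them has index~$N$.
\end{thrm}

We say that $M$ is {\em homogeneous} if it is an orbit of a compact connected
subgroup $G\subset SO(N)$. We shall need a few facts about
{\em $s$-representations}, that is, isotropy representations of symmetric
spaces. Let $\hat M$ be the orbit of a point $x$ of a Cartan subspace. Its
tangent space at $x$ is the sum of the root spaces with $\alpha(x)\neq 0$. If a
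vector $v$ in the Cartan subspace is annihilated by all the roots vanishing
at~$x$, then $\nu(gx)=gv$ is a well-defined invariant field orthogonal to
$\hat M$, and
\begin{equation}\label{root}
d\nu\text{ acts on the root space of $\alpha$ as the scalar }\alpha(v)/\alpha(x).
\end{equation}
In particular, $\hat M$ has a non-zero invariant parallel normal field unless
$x$ lies on an edge of a Weyl chamber.

Let $\FF=\RE,\CX,\HH$ or $\OO$, and $d=\dim_\RE\FF$. The traceless Hermitian
matrices $\Herm_0(n,\FF)$ form an $s$-representation of $SO(n)$, $SU(n)$,
$Sp(n)$ or~$F_4$, where $n=3$ in the last case. The orbits through the edges are
the Grassmannians. For $n=3$ they are the {\em Veronese planes}
$\FF P^2\subset S^{3d+1}$. For completeness, we give a short computation of
their index.

\begin{prop}[cf.~\cite{RS}]\label{veronese}
A Veronese plane lying in a great subsphere of $S^{N-1}$ has index~$N$.
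\end{prop}
\begin{proof}
Write $\FF P^2=G/K$ with $G$ centreless, and put $V=\Herm_0(3,\FF)$. The normal
connection is the canonical homogeneous connection and $K$ acts irreducibly on
the normal space $\RE^{d+1}$. Hence $L$ differs by a constant from the Casimir
operator $\Cas$ of~$G$, normalized to act as $\Delta$ on functions. As $\Cas=m$
on~$V$, we obtain $L=\Cas-2m$ from~\eqref{simons}.

Up to scale, the lowest Casimir eigenvalues of the four groups are
$(0,2,\mathbf 6,12)$, $(0,\mathbf 3,6)$, $(0,\mathbf{12},16,24)$ and
$(0,\mathbf{12},18,24)$, with that of $V$ in bold type. So only the trivial
representation, the adjoint representation and $V$ have $\Cas<2m$. The
$K$-module $\RE^{d+1}$ occurs once in $V$, and it does not occur in $\fg$ unless
$\fg\cong V$. By Frobenius reciprocity the index in $S^{3d+1}$ is $\dim V$.
Similarly, $\fg$ has no $K$-fixed vector unless $\fg\cong V$. So $m$ is the first
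positive eigenvalue of~$\Delta$, and the claim follows from~\eqref{full}.
\end{proof}

\section{From linear vector fields to the moments}
\label{moments}

No symmetry is assumed in this section. We say that $M$ has {\em least index}
if it is full, is not totally geodesic and has index~$N$. Let $\Pi$ denote the
$L^2$-orthogonal projection onto~$E$. If $M$ has least index then $E$ is the
whole negative space of~$L$, so that
\begin{equation}\label{positive}
\tilde Q(\xi):=Q(\xi)+m\|\Pi\xi\|^2\ge 0\qquad\text{for every normal field }\xi .
\end{equation}

Let $f$ be a linear function on $\RE^N$ and let $e_j$ be an orthonormal basis.
Since $\Delta f=mf$, the product rule and~\eqref{simons} give
\begin{equation}\label{product}
L(fPa)=2\,\II(\nabla f,a^\top).
\end{equation}
Tangent and normal vectors are orthogonal, and therefore
\begin{equation}\label{trace}
\sum_j Q(fPe_j)=2\int f\sum_j\la\II(\nabla f,e_j^\top),e_j\ra=0 .
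\end{equation}

The projection of $fPa$ to $E$ is governed by the second and third moments
$$
\mu=\int x\otimes x,\qquad T=\int x\otimes x\otimes x .
$$
The tangential projection is $1-P-x\otimes x$, so
$\Delta(x\otimes x)=(2m+2)\,x\otimes x+2P-2$. Integrating this against $1$ and
against $f$, we find
\begin{equation}\label{mom}
\bar P:=\int P=1-(m+1)\mu,\qquad
P_f:=\int fP=-\frac{m+2}2\int f\,x\otimes x .
\end{equation}
The matrix $\bar P$ is the Gram matrix of the fields $Pe_j$. It is positive
definite when $M$ is not totally geodesic, and then
\begin{equation}\label{overlap}
\sum_j\|\Pi(fPe_j)\|^2=\tr\bigl(P_f\bar P^{-1}P_f\bigr).
\end{equation}

\begin{prop}\label{cubic}
If $M$ has least index then $T\ne 0$. In particular, $M\neq -M$.
\end{prop}
\begin{proof}
If $T=0$ then all the fields $fPe_j$ are orthogonal to~$E$. By \eqref{positive}
and~\eqref{trace} they lie in the kernel of~$L$, and \eqref{product} gives
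$\II=0$.
\end{proof}

For $M=-M$ this is essentially the argument of~\cite{ohnita}.

\begin{prop}\label{quadric}
If $M$ has least index then every quadratic form vanishing on $M$ vanishes on
each tangent space of~$M$.
\end{prop}
\begin{proof}
Let $B$ be a symmetric matrix with $\la Bx,x\ra=0$ on~$M$. Then $\xi=Bx$ is a
normal field. It is orthogonal to~$E$ because $\int\xi=0$. As $\Delta\xi=m\xi$,
formula~\eqref{Q} reduces to $Q(\xi)=-2\int|A_\xi|^2$, so $A_\xi=0$. It remains
to note that $\la A_\xi u,v\ra=-\la Bu,v\ra$.
\end{proof}

\section{The classification theorem for homogeneous links}
\label{main}

The two necessary conditions just obtained do not bound the dimension or the
codimension of~$M$, and both are met by very many orbits. Nevertheless,
Proposition~\ref{veronese} accounts for all the homogeneous examples.

\begin{mainthm}
Let $M$ be a closed connected homogeneous minimal submanifold of $S^{N-1}$ which
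is not totally geodesic. Then $\ind M=N$ if and only if $M$ is congruent to one
of the Veronese planes
$$
\RE P^2\subset S^4,\qquad \CX P^2\subset S^7,\qquad
\HH P^2\subset S^{13},\qquad \OO P^2\subset S^{25}
$$
in a great subsphere of $S^{N-1}$. In all other cases $\ind M>N$.
\end{mainthm}

\begin{cor}\label{cones}
For a Baire-generic metric on a closed $N$-manifold, consider a stationary
integral $n$-varifold, $2\le n<N$, whose singular points are all strongly
isolated. If the link at a singular point is an orbit of a compact subgroup of
$O(N)$, then the tangent cone is either the cone over a Veronese plane, with
$n\in\{3,5,9,17\}$, or a pair of transverse planes, with $N=2n$.
\end{cor}
\begin{proof}
The link has index $N$ by Theorem~\ref{generic}. If it is connected then the
Main Theorem applies. Otherwise each component has index less than $N$ and so is
a great sphere, of index $N-n$. As the components are disjoint we have
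$2n\le N$. Hence there are exactly two of them and $N=2n$.
\end{proof}

\begin{remarks}
(1) The case of a disconnected link was already noted in~\cite{CLW1}.

(2) Liu's conjecture~\cite{liu} concerns integral cycles of codimension at most
two, and those of dimension three or four with codimension greater than the
dimension. The cone over $\RE P^2$ is not orientable, and the other Veronese
cones have dimension at least five and codimension at least three. Thus, in
dimensions $n\ge 3$, none of the cones in Corollary~\ref{cones} is an integral
cycle in the range of the conjecture.
\end{remarks}

By Proposition~\ref{veronese} and~\eqref{full}, it suffices to show that a
homogeneous submanifold of least index is a Veronese plane. From now on $M$ has
least index and is an orbit of a compact connected group $G\subset SO(N)$.

Consider a non-zero ideal $\fh\subset\fg$ with an invariant inner product and an
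orthonormal basis~$X_\alpha$. Its Casimir operator is $-\sum X_\alpha^2$. Let $w$
be the largest value of $|\lambda|^2$ among the weights $\lambda$ of $\fh$
in~$\CX^N$. The analytic part of the proof is contained in the following
statement.

\begin{thmA}
The group $G$ is semisimple and the Casimir operator of every $\fh$ acts on
$\RE^N$ as a scalar $C>w$. Put $\rho=w/C$. There is an orthogonal decomposition
$\RE^N=V_1\oplus\ldots\oplus V_r$ into irreducible representations, of
dimensions~$N_k$, such that:

(i) the projection to each $V_k$, suitably rescaled, is a Riemannian covering
of a minimal orbit $M_k$ in the unit sphere of~$V_k$;

(ii) each $V_k$ contains a vector $a$ with $T(a,\cdot,\cdot)\ne 0$;

(iii) the codimension $c=N_1-1-m$ of $M_1$ satisfies, for every~$\fh$,
\begin{equation}\label{key}
\frac N{N_1}\,c\le m\Bigl(\frac12+\rho\Bigr);
\end{equation}

(iv) if $r=1$, or if $N\ge m(1+2\rho)$ for some~$\fh$, then every $G$-invariant
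unit normal field $\nu$ of $M_1$ satisfies $|\nabla^\perp\nu|^2\ge m$.
\end{thmA}

By (i) each $N_k$ exceeds~$m$, so the hypothesis of (iv) holds whenever
$\rho\le\frac12$. Since $m\le\dim G$, the inequality~\eqref{key} implies
\begin{equation}\label{crude}
N_1\le 1+\bigl(\tfrac32+\rho\bigr)\dim G .
\end{equation}
This allows us to list the possibilities for~$V_1$.

\begin{thmB}
Up to local isomorphism, the pair $(G,V_1)$ is one of the following:

(a) $SO(n)$, $SU(n)$, $Sp(n)$ or $F_4$ on $\Herm_0(n,\FF)$, $n\ge 3$;

(b) $SU(3)$ on $S^2\CX^3$, $SU(3)\times SU(3)$ on $\CX^3\otimes\CX^3$, $SU(6)$ on
$\Lambda^2\CX^6$, or $E_6$ on $\CX^{27}$;

(c) $G_2\times SO(3)$ on $\RE^7\otimes\RE^3$;

(d) $SO(7)$ on $\Lambda^3\RE^7$, or $SU(3)\times SO(3)$ on $\CX^3\otimes\RE^3$.
\end{thmB}

We show in \S\ref{polar} that (a) gives only the Veronese planes and that (b)
and (c) do not occur. Case (d) is excluded in~\S\ref{last}, which completes the
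proof of the Main Theorem.

\section{Weighting by the Casimir operator}
\label{casimir}

In this section we prove Theorem~A.

The matrix $\mu$ commutes with~$G$. Choose mutually orthogonal irreducible
summands $V_k$ inside its eigenspaces, and let $\pi_k$ be the orthogonal
projections. The function $t_k=|\pi_kx|^2$ is a constant, positive because $M$ is
full, and $\mu=t_k/N_k$ on~$V_k$. The quadratic form $\pi_k-t_k$ vanishes on $M$,
so Proposition~\ref{quadric} gives
\begin{equation}\label{homothety}
(\pi_ku)^\top=t_ku\qquad\text{for every tangent vector }u .
\end{equation}
Thus $t_k^{-1/2}\pi_k$ is an isometric immersion by eigenfunctions of~$\Delta$. It
is therefore minimal, which proves~(i).

For $X\in\fg$ the vector $Xx$ is tangent, so $|X\pi_kx|^2=t_k|Xx|^2$. A symmetric
matrix commuting with $G$ and preserving $V_k$ is scalar on~$V_k$. It follows
that the Casimir operator of $\fh$ acts on every $V_k$ as the same number
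$C=\sum|X_\alpha x|^2$. For the same reason a central element $X\ne0$ would have
scalar square. Its one-parameter group would then contain $-1$, contrary to
Proposition~\ref{cubic}. So $G$ is semisimple, and $C>w$ by the usual formula for
Casimir eigenvalues.

By~\eqref{mom}, $\bar P$ acts on $V_k$ as $1-(m+1)t_k/N_k$. Number the summands so
that its smallest eigenvalue $b$ occurs on~$V_1$. Then
\begin{equation}\label{b}
b=1-(m+1)t_1/N_1\ge c/N_1 .
\end{equation}
For $a\in\RE^N$ put $y_a=\la\mu^{-1/2}x,a\ra$. Take the basis $e_l$ adapted to the
decomposition, and abbreviate $y_l=y_{e_l}$ and $P_l=P_{y_l}$. The functions
$y_l$ are orthonormal in $L^2(M)$. Define
$$
\Lambda=\int\sum_\alpha|dP(X_\alpha x)|^2
       =2\int\sum_{\alpha,i}|\II(X_\alpha x,u_i)|^2,
\qquad S=\sum_l|P_l|^2,
$$
where $u_i$ is an orthonormal tangent frame.

\begin{prop}\label{weighted}
For each $k$,
$$
N_k\Lambda\le m\Bigl(w+\frac C2\Bigr)\sum_{e_l\in V_k}\tr\bigl(P_l\bar P^{-1}P_l\bigr).
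$$
\end{prop}
\begin{proof}
The map $\Theta(a\otimes a')=y_a\,Pa'$ from $V_k\otimes\RE^N$ to normal fields is
$G$-equivariant. We use it to regard $Q$ and $\tilde Q$ as symmetric operators on
$V_k\otimes\RE^N$. Consider also the symmetric operator
$$
\Omega=-\sum_\alpha X_\alpha\otimes X_\alpha .
$$
The Casimir operator of the tensor product is $2C+2\Omega$. On the product of two
irreducible representations with highest weights $\lambda,\lambda'$, its largest
eigenvalue occurs at the weight $\lambda+\lambda'$, where
$\Omega=\la\lambda,\lambda'\ra$. Hence $w-\Omega\ge0$, and \eqref{positive} implies
\begin{equation}\label{psd}
\tr\bigl(\tilde Q\,(w-\Omega)\bigr)\ge 0 .
\end{equation}
We evaluate the terms of~\eqref{psd}.

First, $\tr Q=0$ by~\eqref{trace}. Next, for $X\in\fg$, we obtain
from~\eqref{homothety}
$$
\sum_{e_l\in V_k}y_{Xe_l}\nabla y_l=-\frac{N_k}{t_k}(\pi_kXx)^\top=-N_k\,Xx .
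$$
The field $Xx$ is tangent and has derivative $Xu$ along~$u$, so
$P(Xu)=\II(Xx,u)$. Together with~\eqref{product} this gives
\begin{align*}
\tr(Q\Omega)
&=-2\int\sum_{\alpha,j}\ \sum_{e_l\in V_k}
  y_{X_\alpha e_l}\la\II(\nabla y_l,e_j^\top),X_\alpha e_j\ra\\
&=2N_k\int\sum_{\alpha,i}\la\II(X_\alpha x,u_i),X_\alpha u_i\ra=N_k\Lambda .
\end{align*}
Finally, $\Pi\Theta$ is an equivariant map to $E\cong\RE^N$. It vanishes on all
the eigenspaces of the Casimir operator except the one with eigenvalue~$C$, and
there $\Omega=-C/2$. By~\eqref{overlap}, the term $m\|\Pi\xi\|^2$ of $\tilde Q$
contributes to~\eqref{psd} exactly the right-hand side of the asserted
inequality.
\end{proof}

For $\fh=\fg$ we have $\Lambda>0$, as the vectors $X_\alpha x$ span the tangent
space and $\II\ne0$. So $P_l\neq0$ for some $e_l\in V_k$, and (ii) follows
from~\eqref{mom}. In particular $S>0$. Summing over $k$ we obtain, for
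every~$\fh$,
\begin{equation}\label{upper}
Nb\,\Lambda\le m(w+C/2)\,S .
\end{equation}

Now regard the $X_\alpha$ as vector fields on~$M$. The operator
$D=-\sum X_\alpha^2$ on functions is symmetric and non-negative, with $D1=0$ and
$Dy_l=Cy_l$. Write $P=\bar P+\sum y_lP_l+P'$, so that the entries of $P'$ are
orthogonal to $1$ and to the~$y_l$. Then
\begin{equation}\label{lower}
\Lambda=\int\la DP,P\ra=CS+\int\la DP',P'\ra\ge CS .
\end{equation}
Comparison with~\eqref{upper} gives $Nb\le m(\frac12+\rho)$, and (iii) follows
from~\eqref{b}.

To prove (iv), note that its hypothesis implies $t_1\ge\frac12$. This is clear if
$r=1$. Otherwise we have $b\le\frac12$ and we can use~\eqref{b}. An invariant
unit normal field $\nu$ of $M_1$, with shape operator~$A$, lifts to a normal
field of $M$ with shape operator $\sqrt{t_1}A$. It is orthogonal to~$E$, because
$\int\nu$ is a $G$-invariant vector and so vanishes. By \eqref{Q}
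and~\eqref{positive},
$$
0\le Q(\nu)=|\nabla^\perp\nu|^2+(1-2t_1)|A|^2-m\le|\nabla^\perp\nu|^2-m,
$$
where $\nabla^\perp$ refers to~$M_1$. This completes the proof of Theorem~A.

\medskip
In \S\ref{last} we shall need the term discarded in~\eqref{lower}.

\begin{prop}\label{refined}
Suppose that $r=1$ and $\fh=\fg$. Let $C_0$ be a lower bound for the Casimir
eigenvalues of the non-trivial constituents of $S^2\RE^N$. Suppose that $T$ is a
multiple of an invariant symmetric trilinear form~$F$. For $x\in M$ put
$f=F(x,x,x)$ and $F_x=F(x,\cdot,\cdot)$. Then
\begin{gather}
\sum_iF_x(u_i,u_i)=\frac{mf}2,\qquad S=\frac{(m+2)^2f^2}{4|F_x|^2},\label{Sf}\\
c\,\bigl(CS+C_0(v-S)\bigr)\le m\Bigl(w+\frac C2\Bigr)S,
\qquad\text{where } v=\frac{c(m+1)}N .\label{sharp}
\end{gather}
\end{prop}
\begin{proof}
The first identity says that the constant function $F(x,x,x)$ on $M$ has zero
Laplacian. We have $\mu=1/N$, so $S=N(m+2)^2|T|^2/4$ by~\eqref{mom}. Also
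$\la T,F\ra=f$, and $|F|^2=N|F_x|^2$ by Schur's lemma. This gives the second
identity.

Further, $\bar P=b=c/N$ and $\int|P-\bar P|^2=v$, so that $\int|P'|^2=v-S$. The
entries of $P'$ are matrix coefficients of the non-trivial constituents of
$S^2\RE^N$. Hence $\int\la DP',P'\ra\ge C_0(v-S)$, and \eqref{sharp} follows from
\eqref{upper} and~\eqref{lower}.
\end{proof}

\section{Proof of Theorem B}
\label{small}

Let $U$ be a non-trivial complex irreducible representation of a compact
semisimple group. Put $\delta(U)=\dim U$ if $U$ is self-dual and
$\delta(U)=2\dim U$ otherwise. If the group is simple, of dimension~$\gamma$, then
we call $U$ {\em small} if $\delta(U)\le1+\frac52\gamma$. A {\em partner} of $U$ is
an irreducible representation with the same Casimir eigenvalue. We call $U$
{\em admissible} if $U\otimes U'\otimes U''$ has a non-zero invariant for some
partners $U',U''$.

\begin{lemma}\label{table}
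Up to automorphisms, every small admissible representation of a simply-connected
compact simple group appears in the following table. Its admissible partners
are its images under automorphisms, except that the representations of
$Spin(9)$ of dimensions $44$, $84$ and $128$ are partners of one another. The last
column bounds $|\lambda|^2/C$ for the highest weights $\lambda$ of all the
partners.
$$
\begin{array}{l|l|l|l|l}
\text{group}&\gamma&U&\delta(U)&\rho\\ \hline
\text{any}&\gamma&\text{adjoint}&\gamma&1/2\\
SU(2)&3&\RE^3,\ \RE^5,\ \RE^7&3,\ 5,\ 7&1/2,\ 2/3,\ 3/4\\
SU(3)&8&\CX^3,\ S^2\CX^3,\ S^3\CX^3&6,\ 12,\ 20&1/4,\ 2/5,\ 1/2\\
SU(6)&35&\Lambda^2\CX^6&30&1/7\\
SU(9)&80&\Lambda^3\CX^9&168&1/10\\
Spin(n),\ n\ge5&n(n-1)/2&S^2_0\RE^n&\gamma+n-1&2/n\\
Spin(7)&21&\Lambda^3\RE^7&35&1/4\\
Spin(8)&28&\RE^8,\ \Lambda^3\RE^8&8,\ 56&1/7,\ 1/5\\
Spin(9)&36&\Lambda^3\RE^9&84&2/9\\
Sp(n),\ n\ge3&2n^2+n&\Lambda^2_0\CX^{2n}&2n^2-n-1&1/(2n)\\
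G_2&14&\RE^7,\ \RE^{27}&7,\ 27&1/6,\ 2/7\\
F_4&52&\RE^{26}&26&1/12\\
E_6&78&\CX^{27}&54&1/13
\end{array}
$$
\end{lemma}
\begin{proof}
The small representations are read off from the Weyl dimension formula, or from
the tables in~\cite{MP}. The Casimir eigenvalue satisfies
$C(\lambda+\lambda')\ge C(\lambda)+C(\lambda')$, which leaves few candidates for
partners. We list representations up to automorphisms.

{\em Unitary groups.} For $SU(2)$ the small representations have dimension at
most~8 and the Casimir eigenvalues are distinct. The centre excludes the even
dimensions. For $SU(3)$ the small representations are those in the table, and
for $SU(4)$ they have dimensions $4,6,10,15$ and~$20$, the last being
$S^2_0\RE^6$. For $SU(n)$, $n\ge5$, they are $\CX^n$, $\Lambda^2$, $S^2$, the
adjoint, $\Lambda^3$ for $n\le10$, and $\Lambda^4$ for $n=8$. The eigenvalues of
$\Lambda^k$, $S^2$ and the adjoint are $k(n-k)(n+1)/n$, $2(n-1)(n+2)/n$ and~$2n$.
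For $n\ge5$ every other representation has eigenvalue at least
$C(\CX^n)+C(\Lambda^2)$, which exceeds those of the small ones. In all cases one
finds that the only partners of a small $U$ are $U$ and~$U^*$. So the central
character of an admissible $U$ has order 1 or~3. Apart from the entries of the
table this leaves only $S^2\CX^6$, whose tensor cube has no invariants.

{\em Spin groups}, $n\ge5$, $n\ne6$. The small representations are $\RE^n$,
$\Lambda^2$, $S^2_0$, $\Lambda^3$ for $n\le9$, and the spinors for $n\le17$, with
eigenvalues $n-1$, $2n-4$, $2n$, $3n-9$ and $n(n-1)/8$. In addition there are
three spinorial representations, of dimensions $16$ and $20$ for $n=5$ and $48$
for $n=7$, whose eigenvalues are not integers. Tensor representations have
integer eigenvalues, and an admissible spinorial representation must have a
tensor partner. We compare the listed values with each other, with $k(n-k)$ for
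$\Lambda^k$, and with $n(n+7)/8$ for the vector-spinors. The only coincidences are
those due to triality, the stated one for $n=9$, and that of the spinors with
$S^2_0$ for $n=17$. The last one does not make the spinors admissible, as their
tensor square consists of exterior powers. Finally, the tensor cube of $\RE^n$
has no invariants.

{\em Symplectic groups}, $n\ge3$. The small representations are $\CX^{2n}$,
$\Lambda^2_0$, the adjoint, $\Lambda^3_0$ for $n\le5$, and $\Lambda^4_0$ for $n=4$.
The eigenvalues are $2n+1$, $4n$, $4n+4$, $6n-3$ and~$24$, and there are no
coincidences. The centre excludes $\CX^{2n}$ and $\Lambda^3_0$, while
$\Lambda^4_0\CX^8$ does not occur in its own tensor square.

{\em Exceptional groups.} The small representations are those in the table and
$\CX^{56}$ for~$E_7$, which is excluded by the centre. For each group they have
the lowest positive Casimir eigenvalues, and these are distinct.
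\end{proof}

Let $G_1,\ldots,G_s$ be the simple factors of the universal cover of~$G$, with
dimensions $\gamma_1\ge\ldots\ge\gamma_s$. Let $U=U_1\otimes\ldots\otimes U_s$ be an
irreducible constituent of $V_1\otimes\CX$, so that $N_1\ge\delta(U)$. Apply
Theorem~A to each simple ideal. It shows that the $i$-th factor of every
constituent of $\CX^N$ is a partner of~$U_i$, and that it is admissible, by~(ii).
In particular $\dim U_i\ge3$. In \eqref{key} and~\eqref{crude} we may use the
smallest $\rho$ among the factors.

We shall repeatedly use the following remark. Since $T$ is invariant, it
vanishes if all the invariant trilinear forms vanish on the components $\pi_kx$
of one point of~$M$. If the only such forms on $V_1$ are alternating, then
Proposition~\ref{cubic} therefore forces $r\ge2$.

\medskip
{\it One simple factor.} By~\eqref{crude}, $U$ is small and so appears in the
table. The same inequality excludes $S^3\CX^3$, $\Lambda^3\CX^9$, $\Lambda^3\RE^8$,
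$\Lambda^3\RE^9$ and~$\RE^{27}$. The trilinear invariant of $SU(2)$ on $\RE^7$ is
alternating, so $N\ge2N_1$ and \eqref{key} would give $6\le15/4$. On $\RE^3$,
$\CX^3$, $\RE^8$, and on $\RE^7$ for~$G_2$, the group is transitive on the unit
sphere. Then $M$ would have constant curvature~1 by (i) and would be totally
geodesic.

Suppose that $V_1$ is adjoint and $G$ is not of type $SU(n)$, $n\ge3$. Then every
$V_k$ is adjoint and the only trilinear invariant is
$\la[\cdot,\cdot],\cdot\ra$. By (i) the components $\pi_kx$ have the same
centralizer. Hence they commute and $T=0$, a contradiction. The remaining
entries of the table occur in Theorem~B.

\medskip
{\it Two simple factors.} Now \eqref{crude} reads
\begin{equation}\label{pair}
\delta(U_1\otimes U_2)\le1+\bigl(\tfrac32+\rho\bigr)(\gamma_1+\gamma_2).
\end{equation}
The left-hand side is at least $\delta(U_1)\dim U_2$. So $U_1$ is small, and
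$$
\dim U_2\le\bigl(1+(3+2\rho)\gamma_1\bigr)/\delta(U_1).
$$
This bound is less than 12 for $U_1=\RE^8$ and less than 7 for all the other
entries of the table. Thus $U_2$ is in the table or is a representation
of~$SU(2)$. Substitution in~\eqref{pair} leaves the products
\begin{gather*}
\RE^3\otimes\RE^3,\quad\CX^3\otimes\RE^3,\quad\RE^7\otimes\RE^3,\quad
\CX^3\otimes\CX^3,\quad\RE^{26}\otimes\RE^3,\\
\RE^8\otimes\RE^5,\quad\RE^8\otimes\CX^3,\quad\RE^8\otimes\RE^7,\quad
\RE^8\otimes\RE^3,\quad\RE^8\otimes\RE^8,
\end{gather*}
where $\RE^7$ refers to~$G_2$. (The nearest failures are
$\Lambda^2_0\CX^6\otimes\RE^3$, with $42>41$, and $\RE^7\otimes\RE^7$, with
$49>143/3$.) The first four products occur in Theorem~B, as
$\RE^3\otimes\RE^3=\Herm_0(4,\RE)$. For $\RE^{26}\otimes\RE^3$ the trilinear invariant
is alternating, so $N\ge2N_1$ and \eqref{key} would give
$44\le55\cdot\frac7{12}$.

For the products in the second row, a trilinear invariant must involve all three
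8-dimensional representations of $Spin(8)$. Hence $N\ge3N_1$, and \eqref{key} with
$\rho=1/7$ becomes $m\ge\frac{14}{17}(N_1-1)$. For the first three products this
exceeds $\dim G$. The last two are the $s$-representations $\RE^8\otimes\RE^q$,
$q=3,8$, for which we obtain $m\ge19$ and $m\ge52$ respectively. By (iv)
and~\eqref{root}, $M_1$ passes through an edge of a Weyl chamber. So it consists
of matrices with $k$ equal non-zero singular values, and
$m=k(8+q-2k)+k(k-1)/2$. This is at most 18 for $q=3$ and at most 40 for $q=8$, a
contradiction.

\medskip
{\it Three or more factors.} In this case $U_1\otimes U_2$ satisfies~\eqref{pair}
even after the left-hand side is multiplied by $2\cdot3^{s-2}/s\ge2$. Of the ten
products above this leaves only $\RE^8\otimes\RE^3$, with $s=3$. But then
$\dim G=34$ and $N_1\ge72$, which violates~\eqref{crude}. Theorem~B is proved.

\section{Invariant normal fields}
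\label{polar}

We now treat the cases (a)--(c). In each of them Theorem~A(iv) applies. Indeed,
we can take $\rho\le\frac12$, except for $\Herm_0(3,\RE)$. There $\rho=\frac23$ and
$m\le3$, and $r\ge2$ implies $N\ge10$.

\begin{prop}
In case (a), $M$ is a Veronese plane.
\end{prop}
\begin{proof}
By (iv), $M_1$ has no invariant parallel normal field. So it is a Grassmannian
of $k$-planes in~$\FF^n$. Put $\ell=k(n-k)\le n^2/4$. Then
$$
m=d\ell,\qquad c=n-2+d\Bigl(\frac{n(n-1)}2-\ell\Bigr),\qquad\rho=\frac2{dn},
$$
and therefore
$$
2c-m(1+2\rho)=2n-4-\frac{4\ell}n+d(n^2-n-3\ell)\ge(n-4)\Bigl(1+\frac{dn}4\Bigr).
$$
By~\eqref{key}, either $n=3$, or $(n,k)=(4,2)$ and $r=1$. In the latter case
$M=-M$, which is impossible. For $n=3$ the inequality~\eqref{key} reads
$r(d+1)\le d+\frac43$. So $r=1$ and $M=M_1$ is a Veronese plane.
\end{proof}

\begin{prop}
The cases (b) and (c) do not occur.
\end{prop}
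\begin{proof}
In both cases $N=rN_1$, and $V_1$ is an $s$-representation of rank three of a
larger group~$\hat G$.

In case (b), $V_1$ is the complexification of the Hermitian $3\times3$ matrices
over~$\FF$. The group $G$ preserves the determinant and $\hat G=U(1)\cdot G$. We
have $N_1=6d+6$ and $\rho=2/(3d+2)$. Up to a phase, $M_1$ contains a diagonal
matrix $x=\sum s_jE_j$. The roots are $s_i\pm s_j$, with multiplicity~$d$, and
$2s_j$, with root space $R_j=\RE\,iE_j$.

In case (c), $\hat G=SO(7)\times SO(3)$, $N_1=21$ and $\rho=1/6$. A point of $M_1$
can be written $x=\sum s_jE_j$ with $E_j=\varepsilon_j\otimes\varepsilon'_j$, for
orthonormal triples $\varepsilon_j\in\RE^7$ and $\varepsilon'_j\in\RE^3$. The roots
are $s_i\pm s_j$, with multiplicity~1, and $s_j$, with root space
$R_j=H\otimes\varepsilon'_j$. Here $H$ is the orthogonal complement of
the~$\varepsilon_j$.

We may assume that $s_1\ge s_2\ge s_3\ge0$. Put $p_j=s_j^2$, so that $\sum p_j=1$,
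and $\sigma=p_1p_2+p_1p_3+p_2p_3$. Let $\hat M$ be the $\hat G$-orbit of~$x$. We
first show that $x$ lies on an edge. If $s_3=0$ then $M_1=\hat M$, and this
follows from (iv) and~\eqref{root}.

Suppose that $s_3>0$ and that the $s_j$ are not all equal. Let $W$ be the normal
space of $M_1$ in~$\hat M$ at~$x$. In case (b) it is spanned by the gradient
$\sum iE_j/s_j$ of $\arg\det$. In case (c), $M_1$ is a level set of
$\varphi(\varepsilon_1,\varepsilon_2,\varepsilon_3)$, where $\varphi$ is the
$G_2$-invariant 3-form. If the value is not $\pm1$ then $W$ is spanned by
$\sum h_j\otimes\varepsilon'_j/s_j$, where $h_1$ is the projection of
$\varepsilon_2\times\varepsilon_3$ to~$H$, and so on cyclically. These three vectors
have equal length. If the value is $\pm1$, so that the $\varepsilon_j$ span an
associative plane, then
$W=\{\sum(\varepsilon_j\times h)\otimes\varepsilon'_j/s_j:h\in H\}$. Thus $\dim W$ is 1
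or~4, and in every case the component in $R_j$ of a unit vector of $W$ has squared
length
$$
q_j=p_j^{-1}\big/\textstyle\sum_ip_i^{-1}.
$$

Choose $j=1$ if $s_1>s_2$, and $j=3$ otherwise. The vector $s_jE_j-p_jx$ extends to
an invariant normal field $\nu$ of~$\hat M$, with $|\nu|^2=p_j(1-p_j)$.
By~\eqref{root}, $d\nu+p_j$ acts on $R_1\oplus R_2\oplus R_3$ as the projection
onto~$R_j$. On $M_1$ the derivative $\nabla^\perp\nu$ is the block of the symmetric
operator $d\nu$ which maps $TM_1$ to~$W$. Therefore
$$
\frac{|\nabla^\perp\nu|^2}{|\nu|^2}=\dim W\;\frac{q_j(1-q_j)}{p_j(1-p_j)}
=\dim W\;\frac{p_1p_2p_3}{p_j\,\sigma^2}.
$$
For $j=1$ the last fraction is at most $1/(4p_1^2)\le9/4$. For $j=3$ it equals
$(p_1+2p_3)^{-2}\le4$. On the other hand $m\ge7$ in case~(b) and $m\ge13$ in
case~(c). This contradicts (iv) unless $\dim W=4$ and $j=3$. In that remaining
family we have $\frac13<p_1=p_2<\frac12$, and the volume of the orbit is
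proportional to
$$
p_1^{1/2}(p_1-p_3)^2\sigma^2=p_1^{5/2}\bigl((3p_1-1)(2-3p_1)\bigr)^2 .
$$
This has positive derivative, so none of these orbits is minimal.

Hence $(s_j)$ is proportional to $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$.

In case (b) the pair $(m,c)$ is respectively $(4d+1,2d+4)$, $(5d+2,d+3)$ or
$(3d+2,3d+3)$. The first and the third violate~\eqref{key}. Consider the second.
If $d\le2$ then \eqref{key} forces $r=1$, and then $M=\hat M=-M$. If $d=4$ or~$8$
then all the $V_k$ are isomorphic. The stabilizer of $x$ contains $SU(2)^3$ or
$Spin(8)$ respectively, whose fixed vectors are the complex diagonal matrices.
By~(i), the corresponding point of each $M_k$ is therefore of the form
$\sum z_jE_j$. The algebra $\fg$ contains the maps $E_j\mapsto i\tau_jE_j$ with
$\sum\tau_j=0$. Again by~(i), the form $\sum|z_j|^2\tau_j^2$ on this plane does not
depend on~$k$. It determines the~$|z_j|$, so $z_3=0$ for every~$k$. The trilinear
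invariants are given by the polarized determinant. Hence $T=0$, a contradiction.

In case (c) the first edge has $(m,c)=(8,12)$, which violates~\eqref{key}. The
other two have $m\le14$ and $c\ge6$, which forces $r=1$. For $(1,1,0)$ we again
obtain $M=-M$. For $(1,1,1)$, regard the points of $V_1$ as $7\times3$ matrices.
The difference of the squared lengths of the first two columns is a quadratic
form vanishing on~$M$. It does not vanish on the tangent vector $Xx$ if
$X\in\fg_2$ annihilates $\varepsilon_1$ but not~$\varepsilon_2$. This contradicts
Proposition~\ref{quadric}.
\end{proof}

\section{The two remaining representations}
\label{last}

The representations in case (d) have large cohomogeneity, and we shall not try
to find their minimal orbits. Instead we show that the third moment of any such
orbit is too small for Proposition~\ref{refined}.

\begin{prop}
The pair $(G,V_1)$ is not $(SO(7),\Lambda^3\RE^7)$.
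\end{prop}
\begin{proof}
Here $C=12$ and $w=3$. As $m\le21$, the inequality~\eqref{key} gives $r=1$ and
$(m,c)=(21,13)$ or $(20,14)$. We can take $C_0=6$, the eigenvalue of~$\RE^7$.

The spin representation identifies $\Lambda^3\RE^7$ with $\Herm_0(8,\RE)$. By the
first fundamental theorem for $SO(7)$ there is only one invariant cubic up to
scale, so we take $F(x,x,x)=\tr x^3$. Choose an orthonormal basis of $\RE^8$ in
which a given $x\in M$ is diagonal, with entries~$x_i$. On the symmetric matrices
$F_x$ has the eigenvalues $(x_i+x_j)/2$, $i\le j$, and the sum of their squares
is~$5/2$. Restriction to the traceless matrices gives
$|F_x|^2=\frac52-\frac28=\frac94$.

The tangent vectors $[X,x]$ lie in the 28-dimensional space of matrices with zero
diagonal. On this space $F_x$ has trace zero and squared norm~$3/2$. The first
identity in~\eqref{Sf} and the Cauchy--Schwarz inequality yield
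$$
\Bigl(\frac{mf}2\Bigr)^2\le\frac32\,m\Bigl(1-\frac m{28}\Bigr).
$$
So $f^2\le1/14$ if $m=21$, and $f^2\le3/35$ if $m=20$. In both cases
$S=(m+2)^2f^2/9<5$, whereas $v>8$. Then \eqref{sharp} gives
$$
12+6\cdot\frac35<12+6\,\frac{v-S}S\le\frac{9m}c\le\frac{189}{13}<15,
$$
which is absurd.
\end{proof}

\begin{prop}
The pair $(G,V_1)$ is not $(SU(3)\times SO(3),\CX^3\otimes\RE^3)$.
\end{prop}
\begin{proof}
The inequality~\eqref{key} for $\fh=\mathfrak{su}(3)$ gives $r=1$ and
$(m,c)=(11,6)$ or $(10,7)$. Now take $\fh=\fg$, with the inner product for which
$\CX^3$ and $\RE^3$ have the Casimir eigenvalues 4 and~9. Then $C=13$ and
$w=11/2$. Every non-trivial constituent of $S^2V_1$ either is non-trivial for
$SO(3)$, or is of type $\mathfrak{su}(3)$ or $S^2\CX^3$ for $SU(3)$. The last two
have the eigenvalues 9 and~10, so we can take $C_0=9$. The
inequality~\eqref{sharp} becomes $c(4S+9v)\le12mS$, whence
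\begin{equation}\label{need}
S\ge2\quad\text{if }m=11,\qquad S>2.9\quad\text{if }m=10 .
\end{equation}

Identify $V_1$ with the complex $3\times3$ matrices, with $SU(3)$ acting on the
left. The invariant cubics are spanned by $\re\det$ and $\im\det$. As $T\ne0$, we
may multiply $M$ by a phase so that $\det x=f>0$ on~$M$. Then $T$ is a multiple of
the polarization $F$ of $\re\det$. The Hessian $6F_x$ of $\re\det$ has squared
norm~8, so that $S=9(m+2)^2f^2/8$.

After applying an element of $SU(3)\times SU(3)$ we may assume that $x$ is
diagonal, with entries $s_1\ge s_2\ge s_3>0$. Define $p_j$ and $\sigma$ as in
\S\ref{polar}. The tangent space of $M$ contains $\mathfrak{su}(3)x$ and is
contained in $\mathfrak{su}(3)x+x\,\mathfrak{su}(3)$. We compute the Hessian on
three mutually orthogonal parts of the latter space.

The diagonal matrices with entries $i\tau_js_j$, $\sum\tau_j=0$, have squared
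length $\sum p_j\tau_j^2$. The Hessian takes the value $f\sum\tau_j^2$ on them, so
its trace on this plane is $2f/\sigma$. The rest of $\mathfrak{su}(3)x$ consists of
three planes, with entries $(zs_j,-\bar zs_i)$, $z\in\CX$, in the positions $ij$
and~$ji$. On the unit vectors of such a plane the Hessian equals $2f/(p_i+p_j)$.
The complement of $\mathfrak{su}(3)x$ lies in the sum of the planes with entries
$(zs_i,\bar zs_j)$. There the corresponding value is $-2f/(p_i+p_j)\le-2f$, and
the Hessian has no cross terms between these planes.

By~\eqref{Sf} the trace of the Hessian on the tangent space of $M$ is $3mf$.
Hence
$$
3m\le\frac2\sigma+\sum_{i<j}\frac4{p_i+p_j}-2(m-8).
$$
Put $u=p_2+p_3\le\frac23$. Then $\sigma\ge u(1-u)$, and by convexity
$(1-p_2)^{-1}+(1-p_3)^{-1}\le1+(1-u)^{-1}$. The last displayed inequality
therefore implies
$$
u(1-u)\le\frac6{5m-20}.
$$
So $u<0.22$ if $m=11$, and $u<0.28$ if $m=10$. As $f^2=p_1p_2p_3\le u^2(1-u)/4$, we
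obtain $f^2<0.0095$ and $f^2<0.014$ respectively. Thus $S<1.9$ if $m=11$ and
$S<2.3$ if $m=10$, contrary to~\eqref{need}.
\end{proof}

All the cases of Theorem~B have now been examined, and the Main Theorem is
proved.

\begin{thebibliography}{99}

\bibitem{BCO} J. Berndt, S. Console and C. Olmos.
{\em Submanifolds and holonomy}. 2nd edition, CRC Press, 2016.

\bibitem{BK} J. Bernstein and D. Ketover.
Orientable minimal submanifolds of low index in the sphere.
arXiv:2609.23873.

\bibitem{CLW1} A. Carlotto, Y. Li and Z. Wang.
Non-persistence of strongly isolated singularities, and geometric applications.
arXiv:2411.12677.

\bibitem{CLW2} A. Carlotto, Y. Li and Z. Wang.
Morse index characterization of the Veronese projective plane.
arXiv:2610.35820.

\bibitem{CLW3} A. Carlotto, Y. Li and Z. Wang.
Observing minimal submanifolds with isolated singularities on open sets of
metrics. arXiv:2610.22229.

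\bibitem{KW} R. Kusner and P. Wang.
On the index of minimal 2-tori in the 4-sphere.
{\em J. Reine Angew. Math.} {\bf 806} (2024).

\bibitem{LS} H.B. Lawson and J. Simons.
On stable currents and their application to global problems in real and complex
geometry. {\em Ann. of Math.} {\bf 98} (1973), 427--450.

\bibitem{liu} Z. Liu.
Area-minimizing submanifolds are not generically smooth.
arXiv:2206.08315.

\bibitem{MP} W.G. McKay and J. Patera.
{\em Tables of dimensions, indices, and branching rules for representations of
simple Lie algebras}. Marcel Dekker, 1981.

\bibitem{ohnita} Y. Ohnita.
Stable minimal submanifolds in compact rank one symmetric spaces.
{\em T\^ohoku Math. J.} {\bf 38} (1986), 199--217.

\bibitem{RS} N. Rauchenberger and U. Semmelmann.
The index of cubic focal manifolds. arXiv:2604.09802.

\bibitem{simons} J. Simons.
Minimal varieties in Riemannian manifolds.
{\em Ann. of Math.} {\bf 88} (1968), 62--105.

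\bibitem{urbano} F. Urbano.
Minimal surfaces with low index in the three-dimensional sphere.
{\em Proc. Amer. Math. Soc.} {\bf 108} (1990), 989--992.

\end{thebibliography}

\end{document}
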